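\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rH}{\overline{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\sgn}{\mathrm{sgn}}

\title[Homology stability for holomorphs]{Homology stability for holomorphs of free groups without the degree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jensen's rational and integral homology stability theorem for the groups $F_n\rtimes\Aut(F_n)$. Both ranges come from one induction, whose only geometric input is the contractibility of auter space. The rational range turns out to hold over $\Z[1/2]$. The vanishing of the mod-$p$ homology in dimensions 1 and 2, for odd $p$, follows as a corollary.
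\end{abstract}

\maketitle

\section{Introduction}

Write $F_n$ for the free group with basis $x_1,\dots,x_n$, write $A_n=\Aut(F_n)$, and let $G_n=F_n\rtimes A_n$ be the \emph{holomorph} of $F_n$. Extending automorphisms so that they fix $x_{n+1}$ gives inclusions $A_n\subset A_{n+1}$ and $G_n\subset G_{n+1}$. Jensen \cite{J} showed that the second inclusion induces an isomorphism on $H_i(-;\Q)$ for $n>3i/2$, and on $H_i(-;\Z)$ for $n\ge 4i+2$. We reprove this theorem in a slightly stronger form, and deduce his mod-$p$ calculation.

\begin{thm}[Homology stability]\label{stab}
The inclusion $G_n\subset G_{n+1}$ induces an isomorphism
\begin{enumerate}
\item on $H_i(-;\Z[1/2])$, and hence on $H_i(-;\Q)$, when $n>3i/2$;
\item on $H_i(-;\Z)$ when $n\ge 2i+2$.
\end{enumerate}
\end{thm}

\begin{thm}[Low dimensional homology]\label{low}
For $i=1,2$ and all $n\ge1$ we have $H_i(G_n;\Z[1/2])=0$. Hence $H_i(G_n;\Z/p)=0$ for every odd prime $p$.
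\end{thm}

The paper \cite{J} also contains a machine calculation of the rational homology of $G_n$ through dimension 5, with consequences for $H_*(A_n;\Q^n)$. That calculation is separate from the stability theorem and is not reproved here.

Jensen's proof adapts the Degree Theorem of Hatcher and Vogtmann \cite{HV1}, which rests on a deformation theory for families of metric graphs, to graphs with a second marked point. Over $\Z$ it also uses stability for symmetric groups. The integral range $n\ge 2i+2$ is due to Hatcher and Vogtmann \cite{HV3}, again by way of a degree theorem. McEwen and Zaremsky \cite{MZ} reproved the Degree Theorem by discrete Morse theory, and Bestvina \cite{Be} gave a direct deduction of stability for $A_n$ from it. Randal-Williams and Wahl \cite{RW} proved stability for $A_n$ with polynomial coefficients, using highly connected complexes from \cite{HV1}. Up to an additive constant, their result contains Theorem~\ref{van}(2) below. For $A_n$ there is also the rational range $n\ge 5(i+1)/4$ of \cite{HV2}, which we do not recover.

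Our proof uses no degree theorem, no complex of free factorizations, and no earlier stability theorem. We resolve the trivial $A_n$-module by nonseparating sets of edges in graphs, for which exactness is easy. The resulting stabilizers are larger than those in the usual stability argument, since they contain products of free groups. But the homology of such a product is a sum of tensor powers of the abelianization. So if we treat all tensor powers as coefficients at once, the induction hypothesis disposes of the extra terms. The slopes $2$ and $3/2$ then come from two ways of weighting the same terms.

Several ingredients are known. The resolution is a chain-level form of Hatcher's complex of sphere systems with connected complement \cite[Proposition 3.1]{H}. We derive its exactness from a standard fact about matroids \cite{Bj}. The use of relative homology with polynomial coefficients, and the conjugation trick of Lemma~\ref{zero}, go back to work of Dwyer \cite{D} and van der Kallen \cite{K} on linear groups. The improvement of stable ranges by inverting $2$ is familiar from the theory of $E_k$-cells \cite{GKR,KMP}, which we do not use. Our contribution is the induction of Section~\ref{s:stab}, which obtains both ranges from this one resolution.

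Section~\ref{s:auter} recalls auter space and Section~\ref{s:res} builds the resolution. Theorems~\ref{stab} and~\ref{low} are proved in Sections~\ref{s:stab} and~\ref{s:low}.

\section{Auter space and graphs with legs}\label{s:auter}

Let $r,s\ge0$ with $2r+s\ge2$. Consider finite connected graphs $\Gamma$ of rank $r$ with \emph{legs} (half-edges) $\ell_0,\dots,\ell_s$ attached at vertices. Every vertex must have valence at least 3, counting legs. The foot of $\ell_0$ is the basepoint $*$. A \emph{marking} consists of an isomorphism $F_r\cong\pi_1(\Gamma,*)$ and, for $1\le i\le s$, a homotopy class $\alpha_i$ of paths from $*$ to the foot of $\ell_i$. Let $X_r^s$ be the poset of isomorphism classes of marked graphs, where $\Gamma\ge\Gamma/\Phi$ for each forest $\Phi$ of edges. Legs are never collapsed.

An edge of the universal cover of $\Gamma$ is determined by the way it partitions the lifts of the legs, and the marking labels these lifts. So there is at most one collapse from one marked graph to another, and the edges of $\Gamma/\Phi$ are canonically edges of $\Gamma$.

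The poset $X_n=X_n^0$ is the spine of auter space, on which $A_n$ acts by changing markings. We quote the theorem of Culler--Vogtmann and Hatcher \cite{CV,H} that \emph{$X_n$ is contractible for $n\ge1$}. The extension to more legs is also known \cite[\S3]{HV3}, and is easily deduced.

\begin{lem}\label{contr}
Each $X_r^s$ is contractible.
\end{lem}

\begin{proof}
If $r=0$, the graph with one vertex is a least element. For $r\ge1$, let $f\colon X_r^{s+1}\to X_r^s$ delete the last leg, and erase its foot if that becomes bivalent. An element of $X_r^{s+1}$ amounts to a pair $(\Delta,c)$. Here $\Delta\in X_r^s$ is its image under $f$, and $c$ is the vertex, edge or leg of the universal cover of $\Delta$ in which the lift of $\alpha_{s+1}$ ends. We have $(\Delta,c)\ge(\Gamma,d)$ exactly when $\Delta\ge\Gamma$ and $d$ is a face of, or equal to, the image $\bar c$ of $c$. Thus $f^{-1}(\Gamma)$ is a subdivided tree, and $(\Delta,c)\mapsto(\Gamma,\bar c)$ is a deformation retraction of $\{x: f(x)\ge\Gamma\}$ onto it. By Quillen's fiber lemma \cite[Proposition 1.6]{Q}, a poset map for which all these sets are contractible is a homotopy equivalence. Now induct on $s$.
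\end{proof}

\section{The nonseparating resolution}\label{s:res}

From now on, a prime denotes the corresponding object in rank $n-1$. For $0\le m\le n$ put $B=\langle x_{m+1},\dots,x_n\rangle$. Let $P_m\subset A_n$ consist of the automorphisms $\phi$ such that
\[
\phi(B)=B\qquad\text{and}\qquad \phi(x_i)\in B\,x_{\pi(i)}^{\pm1}\,B\quad(1\le i\le m)
\]
for some permutation $\pi$ of $\{1,\dots,m\}$. Let $\sgn$ be $\Z$, with $\phi$ acting by the sign of $\pi$. We have
\[
P_m=U\rtimes Q_m,\qquad U\cong B^{2m},\qquad Q_m=\Aut(B)\times W_m .
\]
Here $W_m$ permutes and inverts $x_1,\dots,x_m$. The group $U$ consists of the automorphisms that fix $B$ pointwise and send $x_i$ to $u_i^{-1}x_iv_i$ with $u_i,v_i\in B$, and $\Aut(B)$ acts diagonally on it.

\begin{prop}\label{res}
For $n\ge1$ there is a complex of $A_n$-modules
\[
0\to M_n\to\dots\to M_1\to M_0=\Z\to0,\qquad M_m=\Ind_{P_m}^{A_n}\sgn,
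\]
which is exact in degrees less than $n$, and in which $M_1\to M_0$ is the augmentation. For $n\ge2$ the inclusions $P'_m\subset P_m$ induce a chain map $M'\to M$.
\end{prop}

Call a set $S$ of edges of a connected graph $\Gamma$ \emph{nonseparating} if the graph $\Gamma-S$, obtained by deleting their interiors, is connected. Let $L(\Gamma)$ be the chain complex generated in degree $m\ge0$ by the nonseparating sets of $m$ edges, ordered up to sign. Its differential is the alternating sum of the ways of omitting one edge.

\begin{lem}\label{matroid}
If $\Gamma$ is a finite connected graph of rank $n$, then $L(\Gamma)$ is exact except possibly in degree $n$.
\end{lem}

\begin{proof}
Induct on the number of edges, the case of a point being clear. Pick an edge $e$. If $e$ is a loop, then $L(\Gamma)$ is a cone and is exact. If $e$ separates, then $L(\Gamma)=L(\Gamma/e)$. Otherwise the sets not containing $e$ span a subcomplex $L(\Gamma/e)$, and the quotient is $L(\Gamma-e)$ shifted up by one degree. These two graphs have ranks $n$ and $n-1$.
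\end{proof}

\begin{proof}[Proof of Proposition~\ref{res}]
Form the double complex
\[
D_{m,p}=\bigoplus_{\Gamma_0<\dots<\Gamma_p\ \text{in}\ X_n}L_m(\Gamma_0).
\]
By Lemma~\ref{matroid}, its total complex is exact in degrees less than $n$. Let $Z_m$ be the poset of pairs $(\Gamma,S)$, where $\Gamma\in X_n$ and $S$ is a nonseparating set of $m$ edges. It is ordered by collapsing forests in $\Gamma-S$. Then $D_{m,*}$ is the chain complex of $Z_m$, twisted by the sign of the ordering of $S$.

Call $(\Gamma,S)$ \emph{standard} if $\pi_1(\Gamma-S,*)=B$ and each of $x_1,\dots,x_m$ is represented by a loop that crosses $S$ exactly once. A pair comparable to a standard pair is standard. In a standard pair every edge of $S$ must be crossed by one of these $m$ loops. So the loops number and orient the edges of $S$ as $e_1,\dots,e_m$, and
\[
x_i=\alpha_{2i-1}\,e_i\,\alpha_{2i}^{-1}
\]
for unique homotopy classes of paths $\alpha_1,\dots,\alpha_{2m}$ in $\Gamma-S$. Cutting each $e_i$ into two legs therefore identifies the poset of standard pairs with $X_{n-m}^{2m}$. The inverse glues the legs together and defines the marking by the same formula. By Lemma~\ref{contr}, the standard pairs form one contractible component of $Z_m$.

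Collapsing a maximal tree of $\Gamma-S$ turns any pair into a rose with $m$ chosen petals. So $A_n$ acts transitively on the components of $Z_m$. The rose with petals $\phi(x_1),\dots,\phi(x_n)$, the first $m$ being chosen, is standard exactly when $\phi\in P_m$. Hence $P_m$ is the stabilizer of the standard component, and it acts on the ordering of $S$ through $\sgn$.

It follows that the homology of $D_{m,*}$ is $\Ind_{P_m}^{A_n}\sgn$, concentrated in degree $0$. So the groups $M_m=H_0(D_{m,*})$ form a complex with the same homology as the total complex of $D$. Finally, attaching a loop $x_n$ at the basepoint gives an $A_{n-1}$-equivariant map $D'\to D$ which takes standard pairs to standard pairs.
\end{proof}

\section{Stability results}\label{s:stab}

Let $C_*(G;N)$ denote the bar complex. Given $G'\subset G$ and a $G'$-submodule $N'\subset N$, write $\rH_*(G;N)$ for the homology of $C_*(G;N)/C_*(G';N')$, or equivalently of the mapping cone. If the primed group does not exist (as for $A_0$, or for $P_m$ with $m=n$), its complex is taken to be zero.

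We use two relative forms of the Hochschild--Serre spectral sequence \cite[VII.6]{Br}. They arise by taking the mapping cone of the usual double complexes in one direction or the other:
\begin{align}
\rH_p\bigl(Q;H_e(U;N)\bigr)&\Longrightarrow \rH_{p+e}(U\rtimes Q;N),\label{hs1}\\
H_b\bigl(W;\rH_p(A;N)\bigr)&\Longrightarrow \rH_{b+p}(A\times W;N)\qquad\text{if }W'=W.\label{hs2}
\end{align}
Let $k$ be $\Z[1/2]$ or $\Z$, identify $H_1(F_n;k)$ with $k^n$, and set
\[
R_q(n,j)=\rH_q\bigl(A_n;(k^n)^{\otimes j}\bigr).
\]

\begin{thm}\label{van}
Let $n,q,j\ge0$.
\begin{enumerate}
\item For $k=\Z[1/2]$, put $w=2n-3q-j$. Then $R_q(n,j)=0$ if $w>0$, and also if $w=0$ and $q>0$.
\item For $k=\Z$, put $w=n-2q-j$. Then $R_q(n,j)=0$ if $w>0$.
\end{enumerate}
\end{thm}

We call $w$ the \emph{weight} of $R_q(n,j)$.

\begin{proof}[Proof of Theorem~\ref{stab}, assuming Theorem~\ref{van}]
The spectral sequence \eqref{hs1} for $G_n=F_n\rtimes A_n$ has only the two rows $R_*(n,0)$ and $R_*(n,1)$. So for $n\ge1$,
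\begin{equation}\label{rel}
H_d(G_n,G_{n-1};\Z[1/2])=0\ \text{ if }3d\le 2n,\qquad
H_d(G_n,G_{n-1};\Z)=0\ \text{ if }2d<n.
\end{equation}
Apply this to $(G_{n+1},G_n)$ with $d=i$ and $d=i+1$. The conditions become $3i<2n$ and $2i+2\le n$, respectively.
\end{proof}

To prepare the induction, fix $1\le q<n$ and $j\ge0$. Let $V=(k^n)^{\otimes j}$, with its basis of monomials in $x_1,\dots,x_n$. Given $1\le m\le n$, the monomials with at most $a$ factors from $x_1,\dots,x_m$ span a $P_m$-submodule of $V$. Let $V^a$ be the $a$th quotient of this filtration. Then $U$ acts trivially on $V^a$.

As an $\Aut(B)$-module, $V^a$ is a sum of copies of $H_1(B;k)^{\otimes(j-a)}$. By the K\"unneth formula, $H_e(U;k)$ is a sum of copies of $H_1(B;k)^{\otimes e}$. Both decompositions are compatible with those in rank $n-1$. For $a,e,b\ge0$ define
\[
T(m,a,e,b)=H_b\Bigl(W_m;\ \rH_{q+1-m-e-b}\bigl(\Aut(B);\,H_e(U;k)\otimes V^a\otimes\sgn\bigr)\Bigr).
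\]
The inner group is then a sum of copies of
\begin{equation}\label{term}
R_{q+1-m-e-b}(n-m,\ j-a+e),
\end{equation}
and it is zero if $a>j$ or the degree is negative. By the filtration of $V$ and the spectral sequences \eqref{hs1} and \eqref{hs2}, the group $\rH_{q+1-m}(P_m;V\otimes\sgn)$ has a finite filtration whose quotients are subquotients of the groups $T(m,a,e,b)$.

When $m=1$ we have $B=\langle x_2,\dots,x_n\rangle$ and $B'=\langle x_2,\dots,x_{n-1}\rangle$, and inclusion gives a map
\[
\sigma\colon \rH_q(\Aut(B);V^0)\to R_q(n,j).
\]
We shall show that $\sigma$ is both onto and zero.

\begin{lem}\label{onto}
If every $T(m,a,e,b)$ other than $T(1,0,0,0)$ vanishes, then $\sigma$ is onto. When $q=1$ and $k=\Z[1/2]$, the vanishing of $T(1,0,1,0)$ need not be assumed.
\end{lem}

\begin{proof}
By Proposition~\ref{res}, the hyperhomology $H_d(A_n;M\otimes V)$ vanishes for $d<n$, and its primed version vanishes for $d<n-1$. Taking the mapping cone and using Shapiro's lemma \cite[VII.5, III.6]{Br}, we get a spectral sequence with
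\[
E^1_{m,t}=\rH_t(P_m;V\otimes\sgn)
\]
which converges to zero in total degrees less than $n$. So $E^1_{0,q}=R_q(n,j)$ must be killed by differentials from the positions $(m,q+1-m)$. By hypothesis these entries vanish for $m\ge2$. Hence $\rH_q(P_1;V)\to R_q(n,j)$ is onto.

The map $\sigma$ is the composite of this surjection with the maps
\[
\rH_q(\Aut(B);V^0)\to\rH_q(Q_1;V^0)\to\rH_q(P_1;V^0)\to\rH_q(P_1;V).
\]
The first is onto because the terms $T(1,0,0,b)$ with $b>0$ vanish. The third is onto because the terms with $a>0$ vanish. The second is a section of the edge map $\rH_q(P_1;V^0)\to\rH_q(Q_1;V^0)$ of \eqref{hs1}. This edge map is injective because the terms with $e>0$ vanish, so the section is onto.

Now let $q=1$ and $k=\Z[1/2]$, and drop the assumption on $T(1,0,1,0)$. The kernel of the edge map is then the image of $H_1(U;V^0)$, so it suffices to show that this group maps to zero in $H_1(A_n;V)$. It is spanned by the cycles $v[\rho]$ and $v[\lambda]$, where $v$ is a monomial in $x_2,\dots,x_n$ and
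\[
\rho\colon x_1\mapsto x_1x_i,\qquad \lambda\colon x_1\mapsto x_ix_1\qquad(i\ge2).
\]
Conjugating by the inversion of $x_1$ shows that $v[\rho]=-v[\lambda]$ in $H_1(A_n;V)$. If $x_i$ does not occur in $v$, conjugating by the inversion of $x_i$ gives $v[\rho]=-v[\rho]$. If $x_i$ does occur, replace one occurrence by $x_1$ to get a monomial $u$ with $\rho u=\lambda u=u+v$. Since $\rho$ and $\lambda$ commute, the boundary of $u[\rho|\lambda]-u[\lambda|\rho]$ is $v[\rho]-v[\lambda]$. In either case both classes are killed by $2$, and so vanish.
\end{proof}

\begin{lem}\label{zero}
We have $2\sigma=0$. If $n\ge3$ and $R_{q-1}(n-2,j)=0$, then $\sigma=0$.
\end{lem}

\begin{proof}
Represent a class in the source by $z\in C_q(\Aut(B);V^0)$ whose boundary $y$ lies in $C_{q-1}(\Aut(B');(V^0)')$. Let $\tau\in A_n$ exchange $x_1$ and $x_n$. Conjugation by $\tau$ is chain homotopic to the identity of $C_*(A_n;V)$, by
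\[
h\bigl(v[g_1|\cdots|g_t]\bigr)=\sum_{i=0}^t(-1)^i\,v[g_1|\cdots|g_i|\tau|\tau g_{i+1}\tau|\cdots|\tau g_t\tau].
\]
Thus $z=\tau_*z-\partial hz-hy$, and $\tau_*z$ lies in $C_q(A_{n-1};V')$. Since $\tau$ centralizes $\Aut(B')$ and fixes $(V^0)'$, the chain $hy$ is the shuffle product of $[\tau]$ and $y$. So $-\sigma[z]$ is the image of the cross product $[\tau]\times[y]\in H_q(A_n;V)$, where $[\tau]\in H_1(\langle\tau\rangle;\Z)=\Z/2$. This proves $2\sigma=0$.

If $R_{q-1}(n-2,j)=0$, then $[y]$ has a representative that does not involve the letter $x_{n-1}$, either in its automorphisms or in its coefficients. The same is then true of $[\tau]\times[y]$. Conjugation by the exchange of $x_{n-1}$ and $x_n$ acts trivially on $H_q(A_n;V)$, and moves this representative into $C_q(A_{n-1};V')$. Hence $\sigma[z]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{van}]
The group $R_0(n,j)$ is spanned by monomials. A monomial that omits a letter is zero there, as we see by permuting the letters. A monomial that uses some letter exactly once equals its own negative. This proves both parts for $q=0$.

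For $q\ge1$ the hypotheses imply $q<n$, and we induct on $n$.

(2) The weight of \eqref{term} is
\[
w+(m+a+e+2b-2).
\]
This is at least $w$ unless $(m,a,e,b)=(1,0,0,0)$. So $\sigma$ is onto, by induction and Lemma~\ref{onto}. Moreover $n\ge3$, and $R_{q-1}(n-2,j)$ has weight $w$ and therefore vanishes. So $\sigma=0$ by Lemma~\ref{zero}, and $R_q(n,j)=0$.

(1) Here $\sigma=0$ by Lemma~\ref{zero}, so we need only check the hypothesis of Lemma~\ref{onto}. The weight of \eqref{term} is now
\[
w+(m+a+2e+3b-3).
\]
By induction, $T(m,a,e,b)$ vanishes unless $b=0$ and $m+a+2e\le3$. Apart from $T(1,0,0,0)$, this leaves the following values of $(m,a,e)$. In each case $T$ is a group of $W_m$-coinvariants.
\begin{itemize}
\item $(2,0,0)$ and $(3,0,0)$. A transposition in $W_m$ acts by $-1$, so $T=0$.
\item $(1,1,0)$ and $(2,1,0)$. The element inverting all of $x_1,\dots,x_m$ acts by $-1$, so $T=0$.
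\item $(1,2,0)$. The group \eqref{term} is $R_q(n-1,j-2)$. It has weight $w$ and vanishes by induction.
\item $(1,0,1)$. The group \eqref{term} is $R_{q-1}(n-1,j+1)$. It has weight $w$ and vanishes by induction if $q>1$. If $q=1$, this is the term exempted in Lemma~\ref{onto}.
\end{itemize}
Thus $\sigma$ is onto, and $R_q(n,j)=0$.
\end{proof}

\section{Low dimensional homology groups}\label{s:low}

\begin{proof}[Proof of Theorem~\ref{low}]
Take coefficients in $k=\Z[1/2]$. By \eqref{rel}, for $n\ge2$ the group $H_1(G_n)$ is a quotient of $H_1(G_1)$, and $H_2(G_n)$ is a quotient of $H_2(G_2)$. The group $G_1\cong\Z/2*\Z/2$ is $k$-acyclic, so it remains to show that $H_2(G_2)=0$.

The kernel of $G_2\to\mathrm{Out}(F_2)=GL_2(\Z)$ is $F_2\rtimes\mathrm{Inn}(F_2)\cong F_2\times F_2$. In total degree 2, the Hochschild--Serre spectral sequence therefore has the terms
\[
H_2(GL_2(\Z);k),\qquad H_1(GL_2(\Z);k^2\oplus k^2),\qquad H_0(GL_2(\Z);k^2\otimes k^2).
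\]
The group $GL_2(\Z)$ is an amalgam of dihedral groups of orders $8$ and $12$ over a subgroup of order $4$. So it has the $k$-homology of the symmetric group $\Sigma_3$, and the first term vanishes. The second vanishes because the central element $-I$ acts by $-1$. In the third, $x_1\otimes x_2$ equals its own negative, and applying $x_2\mapsto x_2+x_1$ to it shows that $x_1\otimes x_1=0$. The other two monomials vanish by symmetry.

The mod-$p$ statement follows from the universal coefficient theorem.
\end{proof}

\end{document}
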